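\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}

\title[Perturbing covers in arbitrary characteristic]{Simply branched perturbations of covers of curves in arbitrary characteristic}
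\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spencer proved that a cover of curves $\pi\colon C\to D$ over a $p$-adic field has arbitrarily small simply branched perturbations. We extend this to every ground field, provided that $\pi$ is separable or $D$ has genus zero. For inseparable covers of a genus one curve, of any inseparable degree, we determine exactly when a perturbation exists over a finite extension of the ground field. The answer is given by the $p$-rank and $a$-number of $C$. We also show that $C$ can be kept fixed if $g(D)=0$ and $\deg\pi>g(C)$. As an application, we decide which inseparable maps onto genus one curves are degenerations of separable maps in equal characteristic when the target is allowed to move.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, curves over a field are smooth, projective and geometrically connected, and a \textit{cover} is any finite morphism of curves, separable or not. We call a cover $\pi\colon C\to D$ of degree $d$ \textit{simply branched} if it is separable and no geometric fibre has fewer than $d-1$ points. We write $g$ for the genus of $C$.

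Simply branched covers are the objects of the classical Hurwitz schemes \cite{Fulton}. Building on Schr\"oer's work \cite{Schroer}, Spencer \cite[Theorem 1.1]{Spencer} recently showed that a cover over a finite extension $K$ of $\mathbb{Q}_p$ lies in a family over a smooth base in which it is a $p$-adic limit of simply branched covers defined over $K$. His proof uses characteristic zero to write each ramification point in the form $u=x^e$.

In characteristic $p$ a cover may be wildly ramified or inseparable. Over an algebraically closed field, wild ramification is known to be harmless, and so is inseparability for maps to the line: see Koll\'ar \cite[\S12]{Kollar}, and \cite[\S5]{CJLLV} for the generic ramification in characteristic $2$. For other targets, inseparable covers have global obstructions to deformation. Following a question of Liu, Maugeais \cite{Maugeais} studied which of them are limits of separable covers. He gives a criterion in terms of exact differentials when the inseparable degree is exactly $p$ and the target is allowed to move, and he leaves larger inseparable degrees open.

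This article removes the hypothesis on the ground field from Spencer's theorem and solves the inseparable problem for targets of genus one. We treat every inseparable degree and every prime $p$, with the target either fixed or moving.

\subsection{Deformation-theoretic results}

\begin{definition}
Let $K$ be a field. A \textit{family of covers} of $D$ over a $K$-scheme $T$ is a smooth proper morphism $\mathcal{C}\to T$ whose fibres are curves, with a finite flat $T$-morphism $\Pi\colon\mathcal{C}\to D\times_KT$. A \textit{base curve} is a smooth, geometrically integral, affine $K$-scheme $T$ of dimension one with a point $0\in T(K)$. A \textit{perturbation} of $\pi$ is a family of covers over a base curve such that $\Pi_0\cong\pi$ and $\Pi_t$ is simply branched for every $t\ne0$.
\end{definition}

If $K$ is a local field, or any field with a non-trivial henselian valuation, then $0$ is not isolated in $T(K)$, by the implicit function theorem. A perturbation therefore gives the whole conclusion of \cite[Theorem 1.1]{Spencer}.

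\begin{theorem}\label{thm:main}
Let $\pi\colon C\to D$ be a cover of curves over an arbitrary field $K$. If $\pi$ is separable, or if $D$ has genus zero, then $\pi$ has a perturbation over $K$.
\end{theorem}

In view of the work cited above, the content of Theorem \ref{thm:main} is that no extension of $K$ is needed, even when $K$ is imperfect or $D$ is a conic without points. Our principal result concerns the next case. Write $\sigma$ for the $p$-rank and $a$ for the $a$-number of the Jacobian of $C_{\overline K}$. Call a genus one curve ordinary or supersingular if its Jacobian is so.

\begin{theorem}\label{thm:one}
Let $K$ be a field of characteristic $p$, let $D/K$ have genus one, and let $\pi\colon C\to D$ be a cover of inseparable degree $p^n>1$. Then $\pi$ has a perturbation over some finite extension of $K$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $D$ is ordinary and $\sigma\le g-1$;
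\item[(b)] $D$ is supersingular and $\sigma\le g-3$;
\item[(c)] $D$ is supersingular, $\sigma=g-2$, $a=2$ and $n=1$.
\end{enumerate}
If none holds, then in any family of covers over a finite type $K$-scheme, all members in some Zariski neighbourhood of $\pi$ are inseparable.
\end{theorem}

The finite extension cannot be omitted, even over $\mathbb{F}_p(\!(s)\!)$ (Example \ref{ex:extension}). Also, in characteristic $p$, zero is the only target genus for which all covers can be perturbed. Indeed, over a perfect field, the Frobenius map onto $D$ has no perturbation if $g(D)=1$, by Theorem \ref{thm:one}, or if $g(D)\ge2$, by Riemann--Hurwitz. We do not classify the inseparable covers which can be perturbed when $g(D)\ge2$.

To prove Theorem \ref{thm:one}, we first solve the same problem for homomorphisms from principally polarised abelian varieties to an elliptic curve. Their moduli space is a local complete intersection. We show that, if a suitable point had no separable deformation, then one of the local equations would be redundant and the dimension would be too large. For supersingular targets this argument must be run inside a $p$-rank stratum, where the obstruction space is smaller. Case (c) comes from the pencils of Moret-Bailly \cite{MB}. A dimension count then transfers the result to Jacobians.

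Spencer also asks when $C$ can be kept fixed. He shows that it can when $K$ is $p$-adic, $g>0$, $D=\Proj^1$ and $\pi^*\OO(1)$ is very ample, which is automatic for $d\ge2g+1$ \cite[\S3]{Spencer}. By letting the line bundle move, we obtain the optimal bound on the degree.

\begin{proposition}\label{prop:fixed}
Let $\pi\colon C\to D$ be a cover of degree $d\ge g+1$ over an arbitrary field, with $g(D)=0$. Then $\pi$ has a perturbation with $\mathcal{C}=C\times_KT$. This fails for $d=g$, for every even $g\ge4$.
\end{proposition}

For the existence of one simply branched cover of each degree $d\ge g+1$ over an algebraically closed field, see Fulton \cite[Proposition 8.1]{Fulton}.

\subsection{Application to $p$-ranks and moving targets}

The first application uses only ingredients of the proof of Theorem \ref{thm:one}, and will itself be used in that proof. For $d=2$ and $p>2$, the $p$-rank strata of covers of a fixed elliptic curve are studied in \cite{Chang}.

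\begin{corollary}\label{cor:prank}
Let $\pi\colon C\to D$ be a separable cover of degree $d$ over a field of characteristic $p$, with $g(D)=1$. It has a perturbation such that, for all $t\ne0$, the curve $\mathcal{C}_t$ has
\[
(\sigma,a)=\begin{cases}(g,0)&\text{if $D$ is ordinary},\\
(g-1,1)&\text{if $D$ is supersingular and $p\nmid d$},\\
(g-2,1)&\text{if $D$ is supersingular and $p\mid d$}.\end{cases}
\]
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:linear} and \ref{lem:generic}, these values are taken on a dense open subset of the space $\HH^s$ of separable covers. Apply Proposition \ref{prop:reduce} to the constant family.
\end{proof}

For genus one targets, the criterion of \cite{Maugeais} says that $C$ is not ordinary. We prove it for all inseparable degrees, without using the results of that paper.

\begin{corollary}
Let $k$ be algebraically closed of characteristic $p$, and let $\pi\colon C\to D$ be an inseparable cover over $k$ with $g(D)=1$. Then $\pi$ is the special fibre of a finite morphism of smooth proper curves over $k[[t]]$ with separable generic fibre if and only if $C$ is not ordinary.
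\end{corollary}

\begin{proof}
Given such a morphism, write the pullback of a generating differential of the target as $t^m\omega$, with $m>0$ and $\omega\not\equiv0\bmod t$. The relative Cartier operator $V$ is $k[[t]]$-linear and commutes with pullback. Hence $V\omega$ is a multiple of $t^{m(p-1)}\omega^{(p)}$. The reduction of $\omega$ is thus killed by $V$, and $C$ is not ordinary.

Conversely, if $D$ is ordinary then Theorem \ref{thm:one} applies. If $D$ is supersingular, deform it to an elliptic curve $\mathcal{E}/k[[t]]$ with ordinary generic fibre. Let $p^n$ be the inseparable degree of $\pi$. The iterated Verschiebung $v\colon\mathcal{E}^{(p^n)}\to\mathcal{E}$ is \'etale on the generic fibre, and $v_0$ is purely inseparable of degree $p^n$. So $\pi=v_0\circ h$ with $h$ separable. The vanishing of $H^1(\mathcal{N})$ in the proof of Proposition \ref{prop:hilb}, applied to the relative Hilbert scheme, lifts $h$ to a cover of $\mathcal{E}^{(p^n)}$. Compose this lift with $v$.
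\end{proof}

\begin{example}
Work over $\overline{\mathbb{F}}_p$. For $p\equiv3\bmod4$ the Fermat quartic has $g=3$ and $\sigma=0$, so all of its maps onto elliptic curves can be perturbed. For $p\equiv5\bmod6$ the curve $y^2=x^6+1$ has $g=a=2$. A map from it onto an elliptic curve can be perturbed exactly when its inseparable degree is $1$ or $p$.
\end{example}

\section{Deforming covers}

In this section $K$ is any field. We reduce the construction of a perturbation to that of a separable deformation, and then prove Theorem \ref{thm:main}.

\subsection{Deformation theory}

Let $X$ be a finite type $K$-scheme. Say that $x\in X(K)$ is \textit{accessible} from an open subset $U$ if some morphism from a base curve $T$ to $X$ sends $0$ to $x$ and $T\setminus\{0\}$ into $U$.

\begin{lemma}\label{lem:access}
Let $U\subset X'\subset X$ be open, with $X'$ smooth and $U$ dense in $X'$. A point which is accessible from $X'$ is accessible from $U$. In particular, this applies to all points of $X'(K)$.
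\end{lemma}

\begin{proof}
We may take $X$ affine. Let $T\to X$ show that $x$ is accessible from $X'$. Let $R$ be the henselisation of $\OO_{T,0}$ and $L$ its fraction field. The $R$-points reducing to $x$ form an open subset of $X(L)$ in the valuation topology, and this subset meets $X'(L)$.

Over a henselian field, \'etale morphisms induce local homeomorphisms on rational points \cite[\S3.1]{GGMB}. Locally, $X'$ is \'etale over an affine space, and $X'\setminus U$ maps into a hypersurface. The $L$-points of a hypersurface have empty interior, so $U(L)$ is dense in $X'(L)$. Hence some $R$-point reducing to $x$ has its generic point in $U$.

This $R$-point descends to a connected affine pointed \'etale neighbourhood of $(T,0)$. The neighbourhood is smooth and has a $K$-point, so it is geometrically integral. Remove the finitely many points other than $0$ which map outside $U$.
\end{proof}

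\begin{notation}
Fix $D$, $g$, $d$ and a line bundle $\mathcal{L}$ on $D$ of degree $e\ge2g+1$. Put $m=de-g$. Let $\HH$ be the open subscheme of the Hilbert scheme of $D\times\Proj^m$ parameterising genus $g$ curves $C$ such that $C\to D$ has degree $d$, the map $C\to\Proj^m$ is an embedding of degree $de$, and $H^1(\OO_C(1))=0$. Let $\HH^s\subset\HH$ be the open locus where $C\to D$ is separable.
\end{notation}

Every family of covers with these invariants is Zariski-locally pulled back from $\HH$, because $\Pi^*\mathcal{L}$ is very ample and non-special on each fibre. We call a simply branched cover \textit{Morse} if every zero of $\mathrm{d}\pi$ has the least possible order: $2$ in characteristic $2$, and $1$ otherwise.

\begin{proposition}\label{prop:hilb}
The scheme $\HH^s$ is smooth, and it has a dense open subset consisting of Morse covers. At a point $\pi\colon C\to D$, the image of its Kodaira--Spencer map is the kernel of $H^1(T_C)\to H^1(\pi^*T_D)$.
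\end{proposition}

\begin{proof}
We may assume that $K$ is algebraically closed. The normal bundle of $C$ is $\mathcal{N}=(\pi^*T_D\oplus T_{\Proj^m}|_C)/T_C$. By separability, $\mathcal{R}=\coker(T_C\to\pi^*T_D)$ has finite length, and there is an exact sequence
\[
0\to T_{\Proj^m}|_C\to\mathcal{N}\to\mathcal{R}\to0.
\]
The Euler sequence gives $H^1(T_{\Proj^m}|_C)=0$. Hence $H^1(\mathcal{N})=0$, so $\HH^s$ is smooth, and $H^0(\mathcal{N})\to H^0(\mathcal{R})$ is surjective. The sequence defining $\mathcal{N}$ gives the last assertion.

For $j\in\{1,2\}$, let $\Delta$ be the disjoint union of $j$ copies of $\Spec K[x]/(x^4)$. Let $\mathsf{X}$ parameterise pairs consisting of $C\in\HH^s$ and a closed immersion $\iota\colon\Delta\to C$. It is smooth over $\HH^s$ of relative dimension $4j$. We claim that the morphism
\[
\mathsf{X}\to\Mor(\Delta,D),\qquad(C,\iota)\mapsto\pi\circ\iota,
\]
between smooth schemes is smooth. A tangent vector to $\mathsf{X}$ is a pair of sections $v\in H^0(\mathcal{N})$ and $w\in H^0(\iota^*T_{D\times\Proj^m})$ which agree in $\iota^*\mathcal{N}$. It maps to the first component of $w$. Given $w_1\in H^0(\iota^*\pi^*T_D)$, choose $v$ with the same image in $\iota^*\mathcal{R}$, and lift $\iota^*v$ to some $w$. After adding a section of $\iota^*T_C$, the first component of $w$ is $w_1$. This proves the claim.

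In a local coordinate on $D$, write a jet as $c_0+c_1x+c_2x^2+c_3x^3$. A separable cover is not Morse exactly when some $\pi\circ\iota$ satisfies one of the following:
\begin{itemize}
\item $j=1$ and $c_1=c_2=0$;
\item $j=1$, the characteristic is $2$, and $c_1=c_3=0$;
\item $j=2$, both jets have $c_1=0$, and they are based at the same point of $D$.
\end{itemize}
Each condition has codimension $j+1$ in $\Mor(\Delta,D)$, hence in $\mathsf{X}$. Each is invariant under the $3j$-dimensional group of automorphisms of $\Delta$, which acts freely on the fibres of $\mathsf{X}\to\HH^s$. Its image in $\HH^s$ therefore has codimension at least $(j+1)+3j-4j=1$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Suppose that $\pi$ is the fibre at $0$ of a family of covers over a base curve with separable generic fibre. Then $\pi$ has a perturbation, whose other fibres may be taken in any given dense open subset of $\HH^s$.
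\end{proposition}

\begin{proof}
After shrinking the base, the family shows that a point of $\HH(K)$ representing $\pi$ is accessible from $\HH^s$. Apply Proposition \ref{prop:hilb} and Lemma \ref{lem:access}.
\end{proof}

\subsection{Separable covers and genus zero targets}

\begin{lemma}\label{lem:conic}
If $g(D)=0$, then every cover $\pi\colon C\to D$ lies on a smooth, geometrically integral $K$-subscheme of $\Mor(C,D)$ whose generic point is separable.
\end{lemma}

\begin{proof}
The Picard scheme of $D$ is the constant group $\mathbb{Z}$. Pulling back its positive generator defines a $K$-morphism $\Mor(C,D)\to\Pic_{C/K}$. Take its fibre through $\pi$. Over $\overline K$, put $L=\pi^*\OO_{\Proj^1}(1)$. The fibre becomes the open subscheme of the projective space of lines in $H^0(L)^2$ given by pairs with no common zero. So it is smooth and geometrically integral.

If $\pi$ has inseparable degree $q>1$, then over $\overline K$ it is $(u^q:v^q)$ for a separable map $(u:v)$. The separable map $(u^q+uv^{q-1}:v^q)$ lies in the same fibre.
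\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\pi$ is separable, apply Proposition \ref{prop:reduce} to the constant family. If $g(D)=0$, then Lemmas \ref{lem:conic} and \ref{lem:access} provide a family to which it applies.
\end{proof}

\section{Genus one targets}

In this section $k$ is algebraically closed of characteristic $p$, and $E/k$ is an elliptic curve with invariant differential $\omega_E\ne0$. We write $\Fr$ for relative Frobenius morphisms and put $E_j=E^{(p^{-j})}$.

For a homomorphism $\phi\colon A\to E_S$ from an abelian scheme of dimension $g$ over a $k$-scheme $S$, put $\eta=\phi^*\omega_E$. Then $\eta=0$ if and only if $\phi$ factors through $\Fr\colon A\to A^{(p)}$. Over a field, we call $\phi$ \textit{separable} if $\eta\ne0$. Over $k$, a non-zero $\phi$ is uniquely of the form $\Fr^n\circ\psi$ with $\psi\colon A\to E_n$ separable. If $A$ has a principal polarisation $\lambda$, we define the integer $\deg\phi$ by $\phi\lambda^{-1}\phi^\vee=[\deg\phi]$. The homomorphism $\operatorname{Jac}(C)\to E$ induced by a cover has the same degree and inseparable degree $p^n$ as the cover.

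\subsection{De Rham cohomology}

We recall some standard facts (see \cite{Oda} and \cite[Chapters I and III]{FC}). Let $H=H^1_{\mathrm{dR}}(A/S)$, let $W\subset H$ be the bundle of invariant differentials, and put $Q=H/W$. Frobenius and Verschiebung give linear maps $F\colon H^{(p)}\to H$ and $V\colon H\to H^{(p)}$ with
\[
\ker F=\im V=W^{(p)},\qquad \ker V=\im F=:\Lambda.
\]
Here $\Lambda$ is a subbundle of rank $g$. Both maps are horizontal for the Gauss--Manin connection $\nabla$ on $H$ and the canonical connection on $H^{(p)}$. They induce the Hasse--Witt map $\Phi\colon Q^{(p)}\to Q$ and the Cartier map $V_W\colon W\to W^{(p)}$.

Over $k$, both $\Phi$ and $V_W$ have corank $a$ and stable rank $\sigma$. Let $N_r\subset Q$ be the image of the iterate $\Phi^r\colon Q^{(p^r)}\to Q$. The chain $Q=N_0\supset N_1\supset\cdots$ decreases strictly until it reaches dimension $\sigma$, and $N_{r+1}=\Phi(N_r^{(p)})$. Under specialisation, $\sigma$ can only decrease and $a$ can only increase.

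A principal polarisation gives a horizontal symplectic form on $H$, for which $W$ and $\Lambda$ are Lagrangian and $\langle Fx,y\rangle=\langle x,Vy\rangle$. So $\Phi$ is the transpose of $V_W$. A tangent vector $\xi$ at $s\in S(k)$ defines a symmetric bilinear form $\xi(x,y)=\langle\nabla_\xi x,y\rangle$ on $W_s$. This identifies first-order deformations of $(A_s,\lambda)$ with symmetric bilinear forms on $W_s$.

If $E$ is supersingular, choose $\beta_E\in H^1_{\mathrm{dR}}(E)$ with $F\beta_E^{(p)}=\omega_E$, and put $\beta=\phi^*\beta_E$. The sections $\eta$ and $\beta$ are horizontal, and there are constants $c,c'\in k^\times$ with
\begin{equation}\label{eq:beta}
F\beta^{(p)}=\eta,\qquad V\eta=0,\qquad V\beta=c\,\eta^{(p)},\qquad\langle\beta,\eta\rangle=c'\deg\phi.
\end{equation}
Only the last identity requires a principal polarisation.

\begin{lemma}\label{lem:linear}
Let $E$ be supersingular, $A/k$ principally polarised and $\phi\colon A\to E$ separable.
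\begin{enumerate}
\item We have $\beta\notin W$, $\beta\notin\Lambda$ and $\im V_W\subset(W\cap\beta^\perp)^{(p)}$, with equality if and only if $a=1$.
\item If $p\mid\deg\phi$, then $\sigma\le g-2$. The converse holds if $a=1$.
\item If $a=1$ and $\sigma\le g-3$, then there is $y\in W\cap\beta^\perp$ with $Vy=V\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:beta}, both $F\beta^{(p)}$ and $V\beta$ are non-zero. For $x\in W$ we have $\langle\beta^{(p)},Vx\rangle=\langle\eta,x\rangle=0$. This gives (1).

If $a\ge2$, then $\sigma\le g-2$. If $a=1$, the nilpotent part of the Cartier operator is a single Jordan block of length $g-\sigma$ with kernel $k\eta$. Its length is at least $2$ exactly when $\eta^{(p)}\in\im V_W$. By (1) this means $\langle\beta,\eta\rangle=0$, which proves (2). If the length is at least $3$, there is $y\in W$ with $Vy=c\,\eta^{(p)}$ and $y^{(p)}\in\im V_W$. Now (1) gives (3).
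\end{proof}

\begin{lemma}\label{lem:horizontal}
Let $A$ be principally polarised over a smooth connected $k$-variety $S$, and let $P\subset H$ be a horizontal subbundle. For general $s\in S(k)$, we have $\xi(x,y)=0$ for all $\xi\in T_sS$, $x\in W_s\cap P_s$ and $y\in W_s\cap P_s^\perp$.
\end{lemma}

\begin{proof}
Near a general point the map $W\to H/P$ has constant rank, so $x$ extends to a section of $W\cap P$. Then $\nabla_\xi x\in P_s$.
\end{proof}

\subsection{Obstructions}

\begin{definition}
Every abelian scheme over a $k$-scheme has \textit{type $0$}. It has \textit{type $1$} if $\coker\Phi$ is locally free. It has \textit{type $2$} if it is principally polarised, $\coker V_W$ is a line bundle, and $(\ker V_W)^{(p)}\subset\im V_W$.
\end{definition}

These conditions are stable under base change, so they pass from $A$ to $A^{(p)}$. In type $r$, the image of $\Phi^r$ is a subbundle of $Q$. For $r=2$ this follows by transposition, since $V_W^{(p)}\circ V_W$ has as its image a subbundle isomorphic to $\im V_W/(\ker V_W)^{(p)}$, of rank $g-2$.

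\begin{proposition}\label{prop:obs}
Let $(R,\mathfrak m)$ be a complete Noetherian local $k$-algebra with residue field $k$, and let $A/R$ have type $r$. If $r>0$, assume that $E$ is supersingular. Let $\phi_0\colon A_k\to E$ be a homomorphism, and let $J$ be the smallest ideal such that $\phi_0$ lifts over $R/J$. Form the spaces $N_i$ for $A_k$.
\begin{enumerate}
\item The ideal $J$ can be generated by $\dim N_r$ elements.
\item If $\eta=0$ over $R/J$, then $J$ can be generated by $\dim N_{r+1}$ elements.
\item If $\phi_0$ is inseparable and $N_r=N_{r+1}$, then $\eta=0$ over $R/J$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ideal $J$ exists, and lifts are unique, because the scheme of homomorphisms is unramified over $R$. Let $R'\to R''$ be a surjection of Artinian quotients of $R$ whose kernel $I$ is killed by $\mathfrak m$. Let $\phi$ lift $\phi_0$ over $R''$, and write $H',W',Q'$ for the modules over $R'$.

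Give $I$ the trivial divided powers. By Grothendieck--Messing theory \cite[Chapter V]{Messing}, $\phi^*$ has a functorial lift $\tilde\phi\colon H^1_{\mathrm{dR}}(E)\otimes R'\to H'$, which commutes with $F$. Moreover, $\phi$ lifts over $R'$ exactly when the class
\[
o(\phi)=\tilde\phi(\omega_E)\bmod W'\ \in\ IQ'=I\otimes_kN_0
\]
vanishes. We claim that
\begin{equation}\label{eq:obs}
o(\phi)\in I\otimes N_r.
\end{equation}
Since $\im\Phi^r$ is a direct summand of $Q'$, it suffices to show that $o(\phi)\in\im\Phi^r$. This is trivial for $r=0$. For $r>0$, put $\tilde\beta=\tilde\phi(\beta_E)$. Then $\tilde\phi(\omega_E)=F\tilde\beta^{(p)}$, which settles $r=1$.

Let $r=2$. Over $R''$ we have $\eta\in\ker V_W$, so $V\beta=c\,\eta^{(p)}$ lies in $V(W)$. Therefore $\beta\in W+\im F$, and $\tilde\beta\in W'+\im F+IH'$. Since $I^p=0$, the class of $\tilde\beta^{(p)}$ in $Q'^{(p)}$ lies in $\im\Phi^{(p)}$. Applying $\Phi$ gives $o(\phi)\in\im\Phi^2$, as claimed.

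Now suppose that $\eta=0$ over $R''$, and write $\phi=h\circ\Fr$. Functoriality, together with \eqref{eq:obs} for $A^{(p)}$, gives
\begin{equation}\label{eq:frob}
o(h)\in I\otimes N_r^{(p)},\qquad o(\phi)=(1\otimes\Phi)\,o(h)\in I\otimes N_{r+1}.
\end{equation}

For (1) and (2), take $R'=R/(\mathfrak mJ+\mathfrak m^i)$ and $R''=R/(J+\mathfrak m^i)$ with $i$ large. Then $I=J/\mathfrak mJ$ by Artin--Rees. The homomorphism $\phi$ lifts over the quotient of $R'$ by the coordinates of $o(\phi)$. By minimality of $J$, these coordinates span $I$. So (1) and (2) follow from \eqref{eq:obs}, \eqref{eq:frob} and Nakayama's lemma.

In (3), $\Phi$ is injective on $N_r^{(p)}$. By \eqref{eq:frob}, $h$ therefore lifts whenever $\phi$ does. By induction on $i$, the lift of $\phi_0$ over $R/(J+\mathfrak m^i)$ factors through $\Fr$ for every $i$.
\end{proof}

\subsection{General homomorphisms}

\begin{notation}
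Fix a level $\ell\ge3$ prime to $p$. Let $\cA$ be the moduli scheme over $k$ of principally polarised abelian varieties of dimension $g$ with level $\ell$ structure. It is smooth of dimension $g(g+1)/2$. Let $\cZ=\cZ(E)$ be the $\cA$-scheme of non-zero homomorphisms $\phi\colon A\to E$. It is unramified over $\cA$, and each of its open and closed parts of fixed degree is of finite type. Let $\cZ^s$ be the open separable locus, and put $\delta=\dim\cA-g$.
\end{notation}

By Proposition \ref{prop:obs}(1), $\cZ$ is locally defined over $\cA$ by $g$ equations. The obstruction along a tangent vector $\xi$ of $\cA$ is $\pm\xi(\eta,\cdot)$. Hence $\cZ^s$ is smooth of dimension $\delta$, and its tangent space consists of all symmetric bilinear forms on $W/k\eta$. Each part of $\cZ$ of fixed degree is covered by the images of finitely many of the quasi-finite morphisms
\begin{equation}\label{eq:strata}
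\cZ^s(E_j)\to\cZ(E),\qquad\psi\mapsto\Fr^j\circ\psi.
\end{equation}
In particular, $\dim\cZ\le\delta$.

\begin{lemma}\label{lem:generic}
Let $S$ be a component of $\cZ^s$, or a component of $\HH^s$ for $D=E$ with its family of Jacobians. If $E$ is ordinary, then a general point of $S$ has $\sigma=g$. If $E$ is supersingular, then it has $a=1$ and $\sigma\ge g-2$.
\end{lemma}

\begin{proof}
Let $P$ be a horizontal Lagrangian subbundle. We claim that, at a general point, every $y\in W\cap P$ with $Vy\in k\eta^{(p)}$ lies in $k\eta$. Lemma \ref{lem:horizontal} gives $\xi(y,y)=0$ for all tangent vectors $\xi$. For $\cZ^s$, the claim follows from the description of the tangent space.

For $\HH^s$, the number $\xi(y,y)$ is, up to sign, the Serre pairing of the Kodaira--Spencer class of $\xi$ with $y^2\in H^0(\Omega_C^{\otimes2})$. Proposition \ref{prop:hilb} therefore gives $y^2\in\eta\cdot H^0(\Omega_C)$, so $y$ vanishes at every zero of $\eta$. A general cover is Morse. If $p$ is odd, the zeros of $\eta$ are simple, so $y/\eta$ is regular, hence constant. If $p=2$, they are double. At such a zero write $y=(c_1x+c_2x^2+\cdots)\,\mathrm{d}x$. Its image under the Cartier operator is $(c_1^{1/2}+\cdots)\,\mathrm{d}x$ and is a multiple of $\eta$. So $c_1=0$, and again $y/\eta$ is constant. This proves the claim.

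Taking $P=\Lambda$ gives $\ker V_W\subset k\eta$. If $E$ is ordinary, then $V\eta\ne0$, so $\sigma=g$. If $E$ is supersingular, we get $a=1$. Suppose that also $\sigma\le g-3$. The element $y$ of Lemma \ref{lem:linear}(3) has $y-\beta\in\Lambda\cap\beta^\perp$. It thus lies in the horizontal Lagrangian $P=(\Lambda\cap\beta^\perp)+\OO_S\beta$. The claim gives $y\in k\eta$, contradicting $Vy\ne0$.
\end{proof}

\begin{lemma}\label{lem:codim}
If $E$ is supersingular, then the locus in $\cZ$ where $a\ge2$ and $\sigma\le g-3$ has dimension at most $\delta-2$.
\end{lemma}

\begin{proof}
By \eqref{eq:strata}, we may work in $\cZ^s$. Let $S$ be a smooth dense open subset of a component of the locus, on which $a$ is constant. Put $W_1=\ker V_W=W\cap\Lambda$. At a general point of $S$, we find two independent linear conditions on the symmetric forms on $W/k\eta$ which are tangent to $S$.

Lemma \ref{lem:horizontal} for $P=\Lambda$ gives $\xi(W_1,W_1)=0$. This suffices if $a\ge3$. Let $a=2$. It is enough to find $x\in W_1\setminus k\eta$ and $y\in W\setminus W_1$ with $\xi(y,x)=0$ for all $\xi$, since this condition is independent of $\xi(x,x)=0$.

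Suppose first that $\eta^{(p)}\in\im V_W$. Choose $y\in W$ with $Vy=V\beta$. The horizontal subbundle $P=\Lambda+\OO_S\beta$ has fibre $\Lambda+ky$, which is orthogonal to $W_1$. So any $x\in W_1\setminus k\eta$ will do, by Lemma \ref{lem:horizontal}.

Suppose next that $\eta^{(p)}\notin\im V_W$. Since $\sigma<g-a$, we have $W_1^{(p)}\cap\im V_W\ne0$. So there are $x\in W_1\setminus k\eta$ and $y\in W$ with $Vy=x^{(p)}$. The horizontal subbundle $P=V^{-1}(W_1^{(p)})$ has fibre $\Lambda+k\beta+ky$. Now $x$ is orthogonal to $\Lambda$ and to $y$, and also to $\beta$ by Lemma \ref{lem:linear}(1). Lemma \ref{lem:horizontal} again gives $\xi(y,x)=0$.
\end{proof}

\subsection{Main theorem}

We prove the following analogue of Theorem \ref{thm:one}, and then pass to curves.

\begin{theorem}\label{thm:abelian}
Let $z=(A,\Fr^n\circ\psi)\in\cZ(k)$, with $n\ge1$ and $\psi$ separable. Then $z$ lies in the closure $\overline{\cZ^s}$ if and only if one of conditions \textup{(a), (b), (c)} holds for $E$, $n$ and the invariants $\sigma,a$ of $A$.
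\end{theorem}

The next two propositions contain most of the proof.

\begin{proposition}\label{prop:lci}
Suppose that either $E$ is ordinary and $r=0$, or $E$ is supersingular, $a=1$, $\sigma\le g-2$ and $r=2$. Then $z\in\overline{\cZ^s}$ if and only if $\sigma<g-r$.
\end{proposition}

\begin{proof}
Let $\mathcal{B}\subset\cA$ be the subscheme over which the universal abelian scheme has type $r$. For $r=0$ it is $\cA$. For $r=2$ it is locally defined in the open set $\{a\le1\}$ by two equations. The first is $\det V_W=0$. On that locus $\ker V_W$ and $\coker V_W$ are line bundles, and the second equation is the vanishing of $(\ker V_W)^{(p)}\to\coker V_W$. The points of $\mathcal{B}$ are then those with $a=1$ and $\sigma\le g-2$. In both cases, $\dim N_r=g-r$ at every point of $\mathcal{B}$.

Put $\cY=\cZ\times_{\cA}\mathcal{B}$. By Proposition \ref{prop:obs}(1), each completed local ring of $\cY$ at a closed point is the quotient of one of $\cA$ by $r+(g-r)=g$ elements. Since $\dim\cY\le\delta$, the scheme $\cY$ is a local complete intersection of pure dimension $\delta$. In particular, it has no embedded points. Proposition \ref{prop:obs}(3) gives:
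\begin{itemize}
\item[$(*)$] the section $\eta$ of $W$ vanishes on an open subscheme of $\cY$ around each inseparable closed point with $\sigma=g-r$.
\end{itemize}

Suppose that $\sigma=g-r$ at $z$. All separable points of $\cZ$ near $z$ lie in $\cY$. Indeed, for $r=2$ they have $a=1$ and degree divisible by $p$, so Lemma \ref{lem:linear}(2) applies. Hence $(*)$ shows that $z\notin\overline{\cZ^s}$.

Suppose that $\sigma<g-r$ at $z$, and that some open neighbourhood $\mathcal{U}\subset\cY$ of $z$ has no separable point. Each component of $\mathcal{U}$ has dimension $\delta$. So its general point is the image under \eqref{eq:strata} of a general point of a component of some $\cZ^s(E_j)$. By Lemma \ref{lem:generic}, such a point has $\sigma=g-r$. By $(*)$, $\eta$ vanishes on a dense open subscheme of $\mathcal{U}$. As there are no embedded points, $\eta$ vanishes on the scheme $\mathcal{U}$.

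At $z$ we have $\dim N_{r+1}\le g-r-1$. By Proposition \ref{prop:obs}(2), the completed local ring of $\cY$ at $z$ is therefore defined over $\cA$ by $g-1$ equations. This contradicts $\dim\cY\le\delta$.
\end{proof}

The next proof uses two constructions for supersingular abelian surfaces, due to Moret-Bailly \cite{MB} and Oort \cite{Oort75}. We give the details needed in our setting.

\begin{proposition}\label{prop:MB}
Suppose that $E$ is supersingular, $\sigma=g-2$ and $a=2$. Then $z\in\overline{\cZ^s}$ if and only if $n=1$.
\end{proposition}

\begin{proof}
For an abelian variety of $p$-rank $g-2$ over an algebraically closed field, let $M$ be the contravariant Dieudonn\'e module of the local-local part of its $p$-divisible group. It has rank $4$ over the Witt ring $\mathbb{W}$. The submodules $FM$ and $VM$ have colength $2$, and $FM+VM$ has colength $a$.

\smallskip\noindent\textit{The case $n=1$.}
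Here $FM=VM$, and $\lambda$ makes $M$ self-dual. Subgroups $G\cong\alpha_p$ of $A$ correspond to lattices $M_1\supset FM$ of colength one in $M$. The dual lattices are $M_1^\vee=M+\mathbb{W}u$, where $u$ spans a line in the plane $F^{-1}M/M$. Let $q\colon A\to B=A/G$ be the quotient, and consider the polarisation $\rho=q\lambda^{-1}q^\vee\colon B^\vee\to B$.

The kernel of $\rho$ has Dieudonn\'e module $M_1^\vee/M_1$. It is $\alpha_p^2$ exactly when $F$ and $V$ kill this module, that is, when $\langle FM_1^\vee,M_1^\vee\rangle\subset\mathbb{W}$. Since $Fu,Vu\in M$, this amounts to $\langle Fu,u\rangle\in\mathbb{W}$. In coordinates on $F^{-1}M/M$ the condition reads $\sum b_{ij}u_i^pu_j=0$. The matrix $(b_{ij})$ is invertible, because $M/FM$ and $F^{-1}M/M$ are dual. So the partial derivatives have no common zero in $\Proj^1$, and the equation has $p+1$ distinct solutions there.

Two distinct subgroups $G$ generate the local-local part of $\ker\Fr$, and $\psi$ kills the multiplicative part because $E_1$ is supersingular. As $\psi$ is separable, it kills at most one $G$. We can thus choose $G$ with $\ker\rho\cong\alpha_p^2$ and $\psi(G)\ne0$. Write $\Fr\circ\psi=\chi\circ q$ with $\chi\colon B\to E$. Then $\chi$ is separable, since otherwise $\psi$ would factor through $q$.

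The subgroups $G_t\cong\alpha_p$ of $\ker\rho$ form a flat family over $\Proj^1$, say with $G_0=\ker q^\vee$. Put $A_t=B^\vee/G_t$, so that $A_0=A$. Let $q_t\colon A_t\to B$ be induced by $\rho$, and put $\phi_t=\chi\circ q_t$. Subgroups of prime order are isotropic, so on geometric fibres $\rho$ descends to a principal polarisation of $A_t$ \cite[\S23]{Mumford}. The one on the generic fibre extends over a finite extension of $k[[t]]$. It specialises to $\lambda$, as both pull back to $\rho$.

A homomorphism to $E$ is inseparable exactly when its dual kills $\alpha_p\subset E^\vee$. Since $\ker q_t^\vee=G_t$, the map $\phi_t$ is inseparable exactly when $G_t$ contains the fixed non-zero subgroup $\chi^\vee(\alpha_p)$. This fails at the generic point, so $z\in\overline{\cZ^s}$.

\smallskip\noindent\textit{The case $n\ge2$.}
Suppose that $z\in\overline{\cZ^s}$. Then $z$ has a deformation $(\mathbf{A},\phi)$ over $k[[t]]$ with separable generic fibre. By Lemma \ref{lem:linear}(2) and semicontinuity, both fibres have $p$-rank $g-2$.

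If the geometric generic fibre has $a=1$, then its quotient by its unique subgroup $\alpha_p$ has $a=2$. To see this, note that the quotient has module $M'=FM+VM$. Nilpotence on the planes $M/VM$ and $M/FM$ gives $F^2M\subset VM$ and $V^2M\subset FM$. So $FM'$ and $VM'$ lie in $FM\cap VM$. All three have colength $3$ in $M$, whence $FM'=VM'$.

After a finite extension of $k[[t]]$, we therefore have a finite flat subgroup $G\subset\mathbf{A}$ of order $1$ or $p$, killed by $\Fr$, such that $B=\mathbf{A}/G$ has generic $a$-number $2$. Its special fibre has $2\le a\le g-\sigma=2$. Thus $B$ and $B^{(p)}$ have type $1$, and their special fibres have $N_1=N_2$.

Let $q\colon\mathbf{A}\to B$ be the quotient. We may write $\Fr\circ\phi=\chi\circ q$ and $\Fr\circ\psi=\chi'\circ q_0$. Then $\chi_0=\Fr^n\circ\chi'$. As $n\ge2$, we can apply Proposition \ref{prop:obs}(3) twice, with $J=0$, to see that $\chi$ factors through $\Fr^2\colon B\to B^{(p^2)}$. So $\Fr\circ\phi$ is divisible by $\Fr^2$ on the geometric generic fibre, and $\phi$ is inseparable there. This is a contradiction.
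\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Proposition \ref{prop:lci} treats ordinary $E$, so let $E$ be supersingular. If $\sigma\ge g-1$, then $z\notin\overline{\cZ^s}$ by Lemma \ref{lem:linear}(2) and semicontinuity. By Propositions \ref{prop:lci} and \ref{prop:MB}, it remains to prove that $z\in\overline{\cZ^s}$ when $a\ge2$ and $\sigma\le g-3$.

First let $n=1$. By Lemma \ref{lem:linear}(1), the locus $a\ge2$ in $\cZ^s(E_1)$ is the zero set of the determinant of
\[
V_W\colon W/\OO\eta\to(W\cap\beta^\perp)^{(p)},
\]
a map between bundles of rank $g-1$. A component of this locus through $(A,\psi)$ has dimension at least $\delta-1$. By Lemma \ref{lem:codim}, its general point has $\sigma=g-2$ and $a=2$. By Proposition \ref{prop:MB}, composition with $\Fr$ sends its general point into $\overline{\cZ^s}$. It therefore sends the whole component there.

Now let $n\ge2$. By the previous case, $z'=(A,\Fr\circ\psi)$ lies on a component $Y$ of $\overline{\cZ^s(E_{n-1})}$. By Lemma \ref{lem:linear}(2), $\sigma\le g-2$ on $Y$. For an abelian scheme over an irreducible variety, the locus where the $p$-rank is less than its generic value is empty or of pure codimension one \cite[Lemma 1.6]{Oort74}. Hence $z'$ lies on an irreducible closed subset $\Sigma\subset Y$ of dimension at least $\delta-1$ on which $\sigma\le g-3$. By Lemma \ref{lem:codim}, a general point of $\Sigma$ has $a=1$. By Proposition \ref{prop:lci}, composition with $\Fr^{n-1}$ sends such a point into $\overline{\cZ^s}$. It therefore sends all of $\Sigma$ there, and it sends $z'$ to $z$.
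\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
A perturbation over $k=\overline K$ descends to a finite extension of $K$. So we work over $k$ and take $D=E$. Let $z\in\cZ(k)$ be the point defined by $\pi$ and a level structure. Every family of covers gives, \'etale-locally, a morphism to $\cZ$. If none of (a), (b), (c) holds, then $z\notin\overline{\cZ^s}$ by Theorem \ref{thm:abelian}. This proves necessity and the last assertion.

Suppose that one of the conditions holds. Then $g\ge2$, and $z$ lies on a component $Y$ of $\overline{\cZ^s}$. Let $\mathcal{M}$ be the smooth moduli scheme of genus $g$ curves with level $\ell$ structure, and put $\cG(E)=\mathcal{M}\times_{\cA}\cZ(E)$. On its separable locus $\cG^s(E)$, the tangent space is the kernel of the surjection $H^1(T_C)\to H^1(\OO_C)$ given by $\eta$. So $\dim\cG^s(E)\le2g-3$. By Corollary \ref{cor:prank} and semicontinuity, a general point of each component of $\cG^s(E)$ has $\sigma=g$ if $E$ is ordinary, and has $a=1$ and $\sigma\ge g-2$ otherwise. The same holds for each $E_j$.

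The subscheme $\mathcal{M}\times_{\cA}Y$ of $\mathcal{M}\times Y$ is locally defined by $\dim\cA$ equations, since $\cA$ is smooth. So a component $X$ of it through $(C,z)$ has
\[
\dim X\ge(3g-3)+\delta-\dim\cA=2g-3.
\]
Suppose that $X$ has no separable point. By dimension, its general point is then obtained by composing with $\Fr^j$ from a general point of a component of $\cG^s(E_j)$, for some $j\ge1$. Such a point satisfies none of (a), (b), (c), but it lies over $Y$. This contradicts Theorem \ref{thm:abelian}.

There is therefore a morphism from a base curve $T$ to $X$ which sends $0$ to $(C,z)$ and the generic point to a separable point. Replace $T$ by an \'etale neighbourhood of $0$ over which the family of curves has a section. Composing the Abel--Jacobi map with $\phi$ and a constant translation gives a family of covers with fibre $\pi$ at $0$ and separable generic fibre. Proposition \ref{prop:reduce} now gives a perturbation.
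\end{proof}

\begin{example}\label{ex:extension}
Let $p\equiv5\bmod6$ and $K=\mathbb{F}_p(\!(s)\!)$. Consider
\[
C\colon y^2=s^3x^6+1,\qquad E\colon v^2=u^3+1,\qquad\pi(x,y)=\bigl((sx^2)^p,y^p\bigr).
\]
Setting $X=\sqrt{s}\,x$ turns $C$ into the curve $y^2=X^6+1$ over $\mathbb{F}_p$. Its two maps $(X^2,y)$ and $(X^{-2},yX^{-3})$ to the supersingular curve $E$ split $H$ into orthogonal planes stable under $F$ and $V$. These contain $\omega_1=X\,\mathrm{d}X/y$ and $\omega_2=\mathrm{d}X/y$, respectively. So (c) holds.

Suppose that $\pi$ had a perturbation over $K$. Complete the base at $0$ and write $\eta=t^m\omega$ with $\omega\not\equiv0\bmod t$. Since $V\omega=0$, we have $\omega=F\zeta$ for some $\zeta\in H^{(p)}$. By \eqref{eq:beta}, $t^m\zeta\equiv\beta^{(p)}\bmod W^{(p)}$. Hence
\[
t^{m(p+1)}\langle\zeta,\omega^{(p)}\rangle=\langle\beta,\eta\rangle^p=0.
\]
Write $\omega\equiv c_1\omega_1+c_2\omega_2\bmod t$. At $t=0$, the equation $\langle\zeta,\omega^{(p)}\rangle=0$ reads $\epsilon_1c_1^{p+1}+\epsilon_2c_2^{p+1}=0$ with $\epsilon_i\in\mathbb{F}_p^\times$. So $c_1$ and $c_2$ are non-zero and have the same valuation. But $\omega$ is defined over $K[[t]]$, so $c_1\in K$ and $c_2\in\sqrt{s}\,K$. This is a contradiction. Thus $\pi$ has a perturbation over a finite extension of $K$, but none over $K$.
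\end{example}

\section{Fixed source perturbations}

We return to an arbitrary field $K$ and a target of genus zero.

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Let $\mathsf{M}$ be the scheme of degree $d$ morphisms $C\to D$. As $\deg\pi^*T_D=2d>2g-2$, it is smooth of dimension $2d+1-g$. By Lemma \ref{lem:access}, it suffices to show that a general member of each component is simply branched. For this we may assume that $K$ is algebraically closed and $D=\Proj^1$. By Lemma \ref{lem:conic}, a general member is separable. For $f\in\mathsf{M}$ put $L=f^*\OO(1)$ and $h^i=\dim H^i(L)$.

We first show that each component dominates $\Pic^d(C)$, using the tangent space estimate from Martens' theorem \cite[Chapter IV, \S\S4--5]{ACGH}. The fibre of $\mathsf{M}\to\Pic^d(C)$ over $L$ has dimension $2h^0-1$. The locus of line bundles with exactly $h^0$ sections has tangent space at $L$ contained in the annihilator of the image of
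\[
H^0(L)\otimes H^0(\Omega_C\otimes L^{-1})\to H^0(\Omega_C).
\]
If $h^1>0$, this image has dimension at least $h^0+h^1-1$, as one sees from orders of vanishing at a point. A component whose general member has $h^1>0$ would thus have dimension at most
\[
g-(h^0+h^1-1)+(2h^0-1)=d+1<2d+1-g.
\]
So $h^1=0$ generically, and the image of each component has dimension $g$.

For an effective divisor $\Delta$ on $C$, the restriction map $\mathsf{M}\to\Mor(\Delta,\Proj^1)$ is smooth wherever $H^1(L^2(-\Delta))=0$. For $\Delta=3P$ this always holds. So the maps with ramification index at least $3$ at a given point $P$ have codimension $2$. As $P$ varies, they sweep out a set of positive codimension.

It remains to exclude two ramification points $P\ne P'$ in one fibre, which requires $d\ge4$. For $\Delta=2P+2P'$, the vanishing fails only if $d=g+1$ and $L^2\cong\Omega_C(2P+2P')$. In that case $g\ge3$, while such $L$ lie in a closed subset of $\Pic^d(C)$ of dimension at most $2$. By dominance, the vanishing holds for all $P,P'$ on a dense open subset of $\mathsf{M}$. There, the maps ramified at $P$ and $P'$ with $f(P)=f(P')$ have codimension $3$. As $(P,P')$ varies, they too sweep out a set of positive codimension. This proves the first assertion.

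For the second, let $C$ be a double cover of $\Proj^1$ of even genus $g\ge4$. It has maps of degree $d=g$ to $\Proj^1$. By the Castelnuovo--Severi inequality, every such map factors geometrically as the double cover followed by a map $\Proj^1\to\Proj^1$ of degree $d/2\ge2$. The latter has a fibre with fewer than $d/2$ points, so the composite has a fibre with at most $d-2$ points. No map of degree $g$ from $C$ to $\Proj^1$ is therefore simply branched.
\end{proof}

\end{document}
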